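\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lag}{\mathbb{LG}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[Ferretti's theorem on double EPW sextics]
{A short proof of Ferretti's theorem on the Chow ring of double EPW sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
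Ferretti proved that the polarization and the Chern classes of a smooth double
EPW sextic generate a subring of the rational Chow ring which injects into
cohomology. We deduce this from one exact sequence, the normal sequence of the
sextic, and from its restriction to the fixed surface of the covering involution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety. Although the cycle map
\begin{equation*}
CH^{*}(X)_{\Q} \to H^{*}(X, \Q)
\end{equation*}
can have a very large kernel, on an irreducible symplectic variety the most
natural classes are expected to avoid it.

\begin{conj*}[Beauville, Voisin]
If $X$ is irreducible symplectic, the divisors and the Chern classes of $X$
generate a subalgebra of $CH^{*}(X)_{\Q}$ on which the cycle map is injective.
\end{conj*}

For $K3$ surfaces this is the theorem of \cite{BV}. The conjecture was stated
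for divisors in \cite{Bea07}. The Chern classes were added in \cite{Voi08},
which settles the cases of Fano varieties of lines on cubic fourfolds and of
Hilbert schemes of few points on a $K3$ surface. Our purpose is to give a short
proof of the main result of \cite{Fer}.

\begin{thm}[Ferretti] \label{main}
Let $X$ be a smooth double EPW sextic, with covering map
$f \colon X \to Y \subset \P^5$ and polarization $h = c_1(f^{*} \O_Y(1))$. The
cycle map is injective on the subalgebra of $CH^{*}(X)_{\Q}$ generated by $h$
and the Chern classes of $X$.

Consequently the very general double EPW sextic satisfies the conjecture of
Beauville and Voisin.
\end{thm}

The hard part of the earlier proofs is to show that the $0$-cycles $c_2(X)^2$
and $h^4$ are proportional. Ferretti does so by producing, through a
degeneration argument, a surface in $Y$ birational to an Enriques surface.
Laterveer and Vial \cite{LV} gave a shorter argument. They extend to singular
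hypersurfaces Voisin's decomposition of the small diagonal of a Calabi--Yau
hypersurface \cite{Voi12}, apply it to $Y$, and then appeal to Ferretti's
computation of $c_4(X)$. Building on both papers, Laterveer \cite{Lat} proved
the whole conjecture for every smooth double EPW sextic. See also
\cite[Appendix]{Maz} for $0$-cycles supported on the fixed surface of the
covering involution.

We show that this proportionality comes from the Whitney formula on the fixed
surface. No auxiliary subvariety, degeneration or decomposition of a diagonal
is needed. Nor do we use the Beauville--Bogomolov form or the Chern numbers
of $X$ to find the relations. We do not reprove the stronger results of
\cite{LV} and \cite{Lat}.

\subsection{Double EPW sextics}

Let $V$ be a complex vector space of dimension $6$, and let
$A \subset \ext{3} V$ be Lagrangian for the wedge product. The degeneracy locus
\begin{equation*}
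Y_A = \big\{ [v] \in \P(V) \mid A \cap (v \wedge \ext{2} V) \neq 0 \big\}
\end{equation*}
is either $\P(V)$ or a sextic hypersurface, called an EPW sextic after
\cite{EPW}. In the second case it has a natural double covering
$X_A = \Spec(\O_{Y_A} \oplus \xi_A)$, whose involution acts by $-1$ on the
coherent sheaf $\xi_A$.

Write $\lag^0$ for the open set of those $A$ which contain no non-zero
decomposable vector and meet every $v \wedge \ext{2} V$ in dimension at most
$2$. As in \cite{Fer}, the smooth double EPW sextics are the $X_A$ with
$A \in \lag^0$. All we use about them is the theorem by which they were
introduced; see \cite[Theorem 1.1 and Section 4]{OG06} or
\cite[Introduction and Section 1.2]{OG13}.

\begin{thm}[O'Grady] \label{ogrady}
For $A \in \lag^0$, write $f \colon X \to Y$ for the covering $X_A \to Y_A$ and
$\iota$ for its involution.
\begin{enumerate}[i)]
\item
$Y$ is a sextic hypersurface of $\P^5$, and $f$ is the quotient by $\iota$: it
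is finite of degree $2$, and $\O_Y = (f_{*} \O_X)^{\iota}$.
\item
$X$ is a smooth projective irreducible symplectic fourfold.
\item
As $A$ varies, the polarized varieties $(X, h)$ form a locally complete family.
\end{enumerate}
\end{thm}

Part iii) serves only for the last sentence of Theorem \ref{main}.

\subsection{Notation}

From now on Chow groups have rational coefficients. We regard $f$ as a map to
$\P^5$ and put $\O_X(1) = f^{*} \O_{\P^5}(1)$. We denote by
$i \colon Z \hookrightarrow X$ the fixed locus of $\iota$, by $\I$ its ideal
sheaf and by $N$ its normal bundle. We write $Z$ also for its class in
$CH^{*}(X)$, and $h$ also for $i^{*} h$.

We shall see that $Z$ is smooth of codimension $2$. The self-intersection
formula and the Grothendieck--Riemann--Roch theorem
\cite[Corollary 6.3 and Theorem 15.2]{Ful} then state that in $CH^{*}(X)$
\begin{equation} \label{tools}
Z^2 = i_{*} c_2(N), \qquad
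\ch(i_{*} E) = i_{*} \big( \ch(E) \td(N)^{-1} \big),
\end{equation}
for every vector bundle $E$ on $Z$.

\subsection{Plan of the paper}

In Section \ref{sequence} we identify the cokernel of $df$ with $\I^2(6)$ and
restrict the resulting sequence to $Z$. In Section \ref{chern} we take Chern
characters, first on $Z$ and then on $X$. The theorem is read off in Section
\ref{conclusion}.

The idea of studying $df$ in local coordinates and applying Riemann--Roch to
$i$ is taken from \cite{Fer}. There it is applied to an $\mathcal{E}xt$ sheaf of
the cokernel. Together with the Thom--Porteous formula and a separate
computation of $K_Z$, it gives $c_2(X) = 15h^2 - 3Z$, the relation
$h \, c_2(X) = 5h^3$, and an expression for $c_4(X)$ in terms of $h$ and
$c_2(X)$. What we add is the restricted sequence \eqref{on Z} and its
consequence $c_2(Z) = \frac{24}{5} h^2$ in $CH^2(Z)$. This takes the place of
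the Enriques surface in \cite{Fer} and of the small diagonal in \cite{LV}, and
the same sequence yields $K_Z$.

\section{The normal sequence} \label{sequence}

The following lemma is well known (compare \cite[Lemma 1]{Bea11} and
\cite[Proposition 2.8]{OG06}). We derive it from Theorem \ref{ogrady}.

\begin{lemma} \label{local form}
The locus $Z$ is smooth of pure dimension $2$, and
$\I/\I^2 = N^{\vee} \cong T_Z$. For each $p \in Z$ there are analytic
coordinates $x, y, z, t$ centred at $p$ and $u_1, \dots, u_5$ centred at $f(p)$
in which
\begin{equation*}
f(x, y, z, t) = (x^2, xy, y^2, z, t), \qquad \I = (x, y),
\end{equation*}
and $Y$ has equation $u_1 u_3 - u_2^2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the symplectic form, so that $\overline{\sigma}$ spans
$H^2(X, \O_X)$. The invariant part of this space is $H^2(Y, \O_Y)$, which
vanishes because $Y$ is a hypersurface of $\P^5$. Hence
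$\iota^{*} \sigma = -\sigma$. Both eigenspaces of $\iota$ on $T_p X$ are
therefore isotropic, so both have dimension $2$. Linearizing $\iota$ at $p$, we
get coordinates with
\begin{equation*}
\iota(x, y, z, t) = (-x, -y, z, t).
\end{equation*}
Thus $Z$ is a smooth Lagrangian surface with ideal $(x, y)$, and $\sigma$
identifies $T_Z$ with $N^{\vee}$.

The analytic local ring of $Y$ at $f(p)$ is the ring of invariant germs at $p$.
If $\m$ is its maximal ideal, then $x^2, xy, y^2, z, t$ form a basis of
$\m/\m^2$. Lift them to germs $u_1, \dots, u_5$ on $\P^5$. Since their classes
in $\m/\m^2$ are independent, so are their differentials at $f(p)$, and they
are coordinates. The ideal of $Y$ is the ideal of relations among
$x^2, xy, y^2, z, t$, which is generated by $u_1 u_3 - u_2^2$.
\end{proof}

\begin{prop}
There are exact sequences, on $X$ and on $Z$ respectively,
\begin{gather}
0 \longrightarrow T_X \xrightarrow{\ df\ } f^{*} T_{\P^5}
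\longrightarrow \I^2(6) \longrightarrow 0, \label{on X}
\\
0 \longrightarrow T_Z \longrightarrow i^{*} f^{*} T_{\P^5}
\longrightarrow (\Sym^2 T_Z)(6) \longrightarrow 0. \label{on Z}
\end{gather}
\end{prop}

\begin{proof}
Differentiating the equation of $Y$ gives a map $T_{\P^5}|_Y \to \O_Y(6)$. Let
\begin{equation*}
\nu \colon f^{*} T_{\P^5} \to \O_X(6)
\end{equation*}
be its pull-back. We must show that $df$ is injective with image $\ker \nu$,
and that $\nu$ has image $\I^2(6)$. This can be checked on analytic stalks.
Outside $Z$ the map $X \to Y$ is a local isomorphism, and we have the normal
sequence of a smooth hypersurface.

At a point of $Z$, the coordinates of Lemma \ref{local form} give
\begin{align*}
df(\alpha, \beta, \gamma, \delta)
&= (2x\alpha, \ y\alpha + x\beta, \ 2y\beta, \ \gamma, \ \delta),
\\
\nu(a_1, \dots, a_5) &= y^2 a_1 - 2xy \, a_2 + x^2 a_3.
\end{align*}
So $df$ is injective, $\nu \circ df = 0$, and $\nu$ has image $(x, y)^2$.
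Suppose that $\nu(a) = 0$. Then $x$ divides $a_1$ and $y$ divides $a_3$, say
$a_1 = 2x\alpha$ and $a_3 = 2y\beta$. Dividing the equation by $2xy$ gives
$a_2 = y\alpha + x\beta$, so $a$ lies in the image of $df$. This proves
\eqref{on X}. (Up to a trivial summand, this is the Hilbert--Burch resolution
of $(x, y)^2$.)

Restricting to $Z$, we obtain a surjection from $i^{*} f^{*} T_{\P^5}$ onto
\begin{equation*}
(\I^2/\I^3)(6) = (\Sym^2 N^{\vee})(6) \cong (\Sym^2 T_Z)(6).
\end{equation*}
As $y^2, xy, x^2$ form a local basis of $\I^2/\I^3$, its kernel is given by
$a_1 = a_2 = a_3 = 0$. The map $df$ carries $T_Z$ isomorphically onto this
subbundle, which proves \eqref{on Z}.
\end{proof}

\section{Chern class computations} \label{chern}

By the Euler sequence, $\ch(f^{*} T_{\P^5}) = 6e^h - 1$. The key point is that
the two outer terms of \eqref{on Z} are both built from $T_Z$, so that we can
solve for the Chern classes of $Z$.

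\begin{prop} \label{chern of Z}
In $CH^{*}(Z)$ we have $c_1(Z) = -3h$ and $c_2(Z) = \frac{24}{5} h^2$. Hence in
$CH^4(X)$
\begin{equation} \label{Z squared}
Z^2 = \tfrac{24}{5} \, h^2 Z.
\end{equation}
\end{prop}

\begin{proof}
Write $c_k = c_k(Z)$. If $a, b$ are the Chern roots of $T_Z$, those of
$\Sym^2 T_Z$ are $2a, a + b, 2b$. So \eqref{on Z} gives
\begin{equation*}
6e^h - 1 = \big( 2 + c_1 + \tfrac{1}{2} c_1^2 - c_2 \big)
+ e^{6h} \big( 3 + 3c_1 + \tfrac{5}{2} c_1^2 - 4c_2 \big).
\end{equation*}
The parts of codimension $1$ and $2$ are
\begin{equation*}
6h = 4c_1 + 18h, \qquad 3h^2 = 3c_1^2 - 5c_2 + 18hc_1 + 54h^2.
\end{equation*}
The first gives $c_1 = -3h$, and then the second gives $5c_2 = 24h^2$. Since
$N \cong T_Z^{\vee}$ we have $c_2(N) = c_2$, and \eqref{Z squared} follows from
\eqref{tools} and the projection formula.
\end{proof}

\begin{prop} \label{chern of X}
In $CH^{*}(X)$ we have
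\begin{equation*}
\ch(T_X) = 6e^h - 1 - e^{6h}
+ \big( 3 + \tfrac{21}{2} h + \tfrac{33}{2} h^2 \big) Z.
\end{equation*}
\end{prop}

\begin{proof}
The sheaf $\O_X/\I^2$ is an extension of $i_{*} \O_Z$ by
$\I/\I^2 \cong i_{*} T_Z$. Therefore \eqref{on X} and \eqref{tools} give
\begin{equation*}
\ch(T_X) = 6e^h - 1 - e^{6h}
+ i_{*} \big( e^{6h} \ch(\O_Z \oplus T_Z) \td(N)^{-1} \big).
\end{equation*}
Here
$\td(N)^{-1} = 1 - \frac{1}{2} c_1(N) + \frac{1}{12} \big( 2c_1(N)^2 - c_2(N) \big)$,
with $c_1(N) = 3h$ and $c_2(N) = \frac{24}{5} h^2$ by Proposition
\ref{chern of Z}. The class to be pushed forward from the surface $Z$ is thus
\begin{equation*}
\big( 1 + 6h + 18h^2 \big)
\big( 3 - 3h - \tfrac{3}{10} h^2 \big)
\big( 1 - \tfrac{3}{2} h + \tfrac{11}{10} h^2 \big)
= 3 + \tfrac{21}{2} h + \tfrac{33}{2} h^2,
\end{equation*}
and we conclude by the projection formula.
\end{proof}

\section{Conclusion of the proof} \label{conclusion}

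\begin{proof}[Proof of Theorem \ref{main}]
The bundle $T_X$ is self-dual, so $c_1(X)$ and $c_3(X)$ are zero with rational
coefficients, and
\begin{equation*}
\ch(T_X) = 4 - c_2(X) + \tfrac{1}{12} \big( c_2(X)^2 - 2c_4(X) \big).
\end{equation*}
Comparison with Proposition \ref{chern of X} in codimensions $2$, $3$ and $4$
gives
\begin{align*}
c_2(X) &= 15h^2 - 3Z,
\\
0 &= -35h^3 + \tfrac{21}{2} hZ,
\\
c_2(X)^2 - 2c_4(X) &= -645h^4 + 198h^2 Z.
\end{align*}
The second equation says that $hZ = \frac{10}{3} h^3$, and then
\eqref{Z squared} becomes $Z^2 = 16h^4$. Substituting in the other two, we find
in $CH^{*}(X)$
\begin{equation} \label{relations}
h \, c_2(X) = 5h^3, \qquad c_2(X)^2 = 69h^4, \qquad c_4(X) = 27h^4.
\end{equation}
So the subalgebra generated by $h$ and the Chern classes is the linear span of
\begin{equation*}
1, \quad h, \quad h^2, \quad Z, \quad h^3, \quad h^4.
\end{equation*}

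It remains to see that these six classes are independent in cohomology, which
can be checked degree by degree. Since $\deg h^4 = 2 \deg Y = 12$, none of the
listed powers of $h$ is homologous to zero. The classes $h^2$ and $Z$ are
independent because, by the relations just proved, their intersection matrix is
\begin{equation*}
\begin{pmatrix} 12 & 40 \\ 40 & 192 \end{pmatrix},
\end{equation*}
of determinant $704$. This proves the first assertion for every
$A \in \lag^0$.

Finally, by the local Torelli theorem \cite[Th\'eor\`eme 5]{Bea83}, a class in
$H^2(X, \Q)$ which is not proportional to $h$ is of type $(1,1)$ only on a
proper analytic subset of the deformation space of $(X, h)$. By Theorem
\ref{ogrady} iii), the very general $X$ therefore has Picard number $1$. As
$H^1(X, \O_X) = 0$, this means that $CH^1(X) = \Q h$, and the second assertion
follows from the first.
\end{proof}

\begin{rem}
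In terms of the $0$-cycle $\theta = \frac{1}{12} h^4$, of degree $1$, the
relations \eqref{relations} give
\begin{equation*}
h^2 c_2(X) = 60 \, \theta, \qquad c_2(X)^2 = 828 \, \theta, \qquad
c_4(X) = 324 \, \theta,
\end{equation*}
as in \cite{Fer}. The computation has also returned the known Chern numbers
$828$ and $324$ of the Hilbert square of a $K3$ surface, and O'Grady's values
$40$ and $192$ for the degree and the Euler characteristic of $Z$. None of
these was an input, so they provide a check on the arithmetic.
\end{rem}

\end{document}
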